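# Gaussian fluctuations and moderate deviations of clusters in random graphs with given degrees, under a first moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Sidoravicius proved a law of large numbers for cluster shapes in the configuration model, assuming only that the degree distribution and its mean converge. Under the same assumption we prove a central limit theorem and a moderate deviation principle on all scales between $\sqrt n$ and $n$. The results cover cluster shapes, local tree patterns, the number of clusters and the giant component. They hold both for the configuration model and for the uniform simple graph. For simple graphs this removes the second moment assumption from Janson's central limit theorems, as he suggested should be possible. The main tool is a recursive coupling of uniform simple graphs, which also gives sub-Gaussian concentration of all Lipschitz functions.

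## 1. Introduction

### 1.1 Setting

For each $n$ we are given degrees $d_1,\dots,d_n\ge1$ with even sum $N$ and empirical distribution $\mu_n$. Vertex $v$ carries $d_v$ cyclically ordered *stubs*. Our only standing assumption is that of [BS]:

$$\mu_n(k)\to\mu(k)\ \text{ for all }k,\qquad N/n\to m:=\sum_k k\mu(k)<\infty. \tag{A}$$

It allows infinite variance and any maximum degree $o(n)$. It implies uniform integrability, which we use in the following form.

**(U)** For every $\eta>0$ there is $\eta'>0$ such that, for large $n$, any set of at most $\eta' n$ vertices carries at most $\eta n$ stubs.

We consider two random pairings $\pi$ of the stubs.

* **CM** (configuration model): $\pi$ is uniform.
* **SG** (simple graph): $\pi$ is uniform among pairings without loops or multiple edges. Its graph is a uniform simple graph with the given degrees.

A *cluster* $H$ is a connected component together with its cyclic orders, and $\|H\|$ is its number of edges. We write $H_{\max}$ for a cluster with the most vertices. The law $\mu$ is *supercritical* if $\sum_k k(k-2)\mu(k)\in(0,\infty]$.

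Let $T,T_1,T_2,\dots$ be independent plane Galton–Watson trees with offspring law $\nu(k)=(k+1)\mu(k+1)/m$. Let $T_1\bowtie T_2$ be the tree obtained by joining the two roots by an edge.

For a finite plane tree $\mathbf d$ rooted at a stub, let $\rho_n(\mathbf d)$ be the proportion of stubs whose cluster, rooted there, is $\mathbf d$. Let $\rho_n(\varnothing)$ be the proportion of stubs whose cluster is not a tree.

### 1.2 Previous results

Bertoin and Sidoravicius [BS, Theorem 1] proved for CM, under (A), that $\rho_n(\mathbf d)\to\mathbb P(T_1\bowtie T_2=\mathbf d)$ in $L^2$. Bollobás and Riordan [BoR] proved laws of large numbers for small components and for the giant in both models under (A). They also gave exponential bounds for deviations of order $n$. For large deviation principles at that scale, see [BC, BBDW].

Barbour and Röllin [BaR] proved a quantitative central limit theorem (CLT) for local statistics of CM when $d_{\max}\le n^{1/4}$. Using the variance computed by Ball and Neal [BN], they deduced a CLT for the giant under conditions that include a third moment. Athreya and Yogeshwaran [AY] treated additive statistics of subcritical CM.

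The CLTs for tree counts and the giant with the weakest hypotheses are due to Janson [J1, J2]. For CM they hold under (A), apart from degenerate cases. For SG they require
$$\sum_v d_v^2=O(n),\qquad d_{\max}=o(\sqrt n).$$
Janson writes in [J1, §2.2] that it seems likely that the results extend to cases without a bounded second moment, "but that would require completely different methods". The recent paper [NA] gives error bounds for isolated edges and 2-stars in SG, again by conditioning CM to be simple.

Moderate deviation principles are known for Erdős–Rényi graphs [P]. We know of none for the statistics below in either model with given degrees.

### 1.3 New results

A *pattern* is a nonempty partial pairing whose graph is a tree. It is considered together with all stubs of its vertices, paired or not, and their cyclic orders. Tree clusters and tree neighbourhoods with prescribed degrees are examples.

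We treat three types of statistic $X$. Each has a symmetric kernel $\varphi(T_1,T_2)$. Below, $\psi$ is a fixed function on isomorphism classes of clusters.

* **(a)** $X$ is a fixed linear combination of the numbers of copies in $\pi$ of finitely many patterns. Then $\varphi$ is the same combination of the numbers of copies in $T_1\bowtie T_2$ that contain the joining edge.
* **(b)** $\mu(2)<1$, $\psi$ is bounded, and $X=\sum_H\psi(H)$.
* **(c)** $\mu$ is supercritical, $\psi(H)=O(\|H\|)$, and $X=\sum_{H\ne H_{\max}}\psi(H)$.

In (b) and (c), $\varphi=\psi(T_1\bowtie T_2)$ if this tree is finite, and $\varphi=0$ otherwise. In all cases $\varphi\in L^2$. In (c) this holds because the size of a supercritical Galton–Watson tree has an exponential tail on the event of extinction.

Put
$$\varphi^\circ=\varphi-\mathbb E[\varphi\mid T_1]-\mathbb E[\varphi\mid T_2]+\mathbb E\varphi .$$
Let $T^t$ be the cluster of the root when each edge of $T$ is kept independently with probability $t$. Deleted edges at its vertices are recorded as free stubs. Define

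$$u_\varphi(t)=\mathbb E\Big[\mathbb E[\varphi^\circ\mid T_1^t,T_2^t]^2\Big],\qquad \sigma^2=\sigma^2(\varphi)=\frac m2\int_0^1u_\varphi(t)\,dt .$$

**Theorem 1.** *Assume (A). Let $X$ be a statistic of type (a), (b) or (c), or a linear combination of such statistics, with corresponding kernel $\varphi$. In both CM and SG,*

$$\frac1{n\lambda_n^2}\log\mathbb E\,e^{\lambda_n(X-\mathbb EX)}\longrightarrow\frac{\sigma^2}2\qquad\text{whenever }\lambda_n\to0\text{ and }\liminf n\lambda_n^2>0. \tag{1}$$

*Consequently:*

1. *$(X-\mathbb EX)/\sqrt n$ converges to $\mathcal N(0,\sigma^2)$ in distribution and with all moments.*
2. *If $\sigma>0$ and $\sqrt n\ll a_n\ll n$, then $(X-\mathbb EX)/a_n$ satisfies a large deviation principle with speed $a_n^2/n$ and rate function $x^2/(2\sigma^2)$. In particular,*
$$\mathbb P\big(\pm(X-\mathbb EX)\ge a_n\big)=\exp\Big(-(1+o(1))\frac{a_n^2}{2\sigma^2n}\Big).$$

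*Moreover, $\sigma=0$ if and only if $\varphi^\circ=0$ almost surely.*

Statements 1 and 2 follow from (1) by taking $\lambda_n=\theta/\sqrt n$, and by the Gärtner–Ellis theorem with $\lambda_n=\theta a_n/n$. Since linear combinations are allowed, the CLT holds jointly.

**Corollary 2.** *Assume (A). In both models, (1) and its consequences hold for:*

1. *$N\rho_n(\mathbf d)$, for every $\mathbf d$. Here $\mathbb E\rho_n(\mathbf d)\to\mathbb P(T_1\bowtie T_2=\mathbf d)$, and $\sigma>0$ if this limit is positive and $\mu(1)<1$.*
2. *The number of clusters, if $\mu(2)<1$.*
3. *The numbers of vertices and edges of $H_{\max}$, and $N\rho_n(\varnothing)$, if $\mu$ is supercritical. Here $\sigma>0$ if $\mu(1)>0$.*

The variance is the same in both models. So the explicit formulas known for CM [BN, J1] hold for SG without any second moment assumption.

A function $f$ of partial pairings is *$\kappa$-Lipschitz* if $|f(P)-f(P')|\le\kappa|P\triangle P'|$.

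**Theorem 3.** *There is an absolute constant $C$ such that, under (A), the following hold for all large $n$ and all $1$-Lipschitz $f$.*

1. *In SG, as in CM, $\ \mathbb P(|f(\pi)-\mathbb Ef(\pi)|\ge x)\le2e^{-x^2/(CN)}$ for all $x\ge0$.*
2. *$|\mathbb E_{\rm SG}f-\mathbb E_{\rm CM}f|\le Cb_n$, where $b_n$ is the expected number of edges of CM that are loops or are parallel to another edge.*

To our knowledge, the following are new:

* the CLT for SG under (A) alone, which includes every power law with exponent in $(2,3]$;
* the moderate deviation principle, in both models;
* Theorem 3 for SG under (A).

We do not obtain rates of convergence.

**The centring depends on the model.** We have $b_n=O\big((\sum_v d_v^2/N)^2\big)$. So for types (a) and (b), which are Lipschitz, the two means differ by $o(\sqrt n)$ when $\sum_v d_v^2=o(n^{5/4})$.

The exponent $5/4$ is sharp. Take one vertex of degree $\Delta=o(n)$ and $n-1$ leaves. The number of isolated edges is $(n-1-\Delta)/2$ in SG, and has mean $\binom{n-1}2/(N-1)$ in CM. The difference is $\binom\Delta2/(N-1)$. In particular, Theorem 1 cannot be obtained by coupling the two models within $o(\sqrt n)$ edges.

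**Method.** We work directly in SG. The key fact, Lemma 5, is that removing two stubs changes the uniform simple pairing by a bounded amount, and that the change is essentially one switching. Its proof combines switchings [M] with a recursive coupling, an idea from the theory of spin systems and sampling [GMP, CG]. The parameter $J$ below is borrowed from [GO]. We then use an edge-exposure martingale, as [AY] did for CM, and a size-biasing argument in the spirit of [GG].

## 2. The coupling lemma

In this section $C$ and all implied constants are absolute. A Lipschitz function extends to arbitrary sets of pairs with the same constant, by $f(A)=\min_P\,(f(P)+\kappa|A\triangle P|)$.

Write $v(a)$ for the vertex of a stub $a$, and $[ab]$ for the edge $\{v(a),v(b)\}$. An *instance* $(S,F)$ consists of a set $S$ of stubs of even size and a simple graph $F$ of forbidden edges. Let $\Omega(S,F)$ be the set of pairings of $S$ with no loop, no multiple edge and no edge of $F$. Let $\pi_{S,F}$ be uniform on $\Omega(S,F)$. Adding a loop or an existing edge to $F$ leaves $F$ unchanged.

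Fix a set $U$ of stubs, positive integers $\Delta,J$, and positive reals $R,\varepsilon$, such that

$$\begin{gathered}\text{each vertex carries at most $\Delta$ stubs of $U$,}\\ \text{any set of at most $\Delta$ vertices carries at most $J$ stubs of $U$,}\\ \log_2|U|\le\Delta\le J\le\varepsilon R .\end{gathered}\tag{2}$$

We assume that $\varepsilon$ is smaller than a suitable absolute constant. An instance has *level $j$* if $S\subseteq U$, $|S|\ge R-4j$, and $F$ has maximum degree at most $\Delta+4j$. These classes increase with $j$.

Let $d_S(a)$ be the number of stubs of $S$ at $v(a)$, and put
$$p_S(a,b)=\min\{1,\ d_S(a)d_S(b)/|S|\}.$$

**Lemma 4.** *Let $(S,F)$ have level $2\Delta$. Then $\Omega(S,F)\neq\emptyset$, and the following hold.*

1. *A given pair belongs to $\pi_{S,F}$ with probability at most $(1+O(\varepsilon))/|S|$. Two given disjoint pairs do so with probability at most $(1+O(\varepsilon))/|S|^2$.*
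2. *For distinct $a,b\in S$ and $1$-Lipschitz $f$,*
$$\big|\log\mathbb Ee^{f(\pi_{S,F})}-\log\mathbb Ee^{f(\pi_{S-a-b,F})}\big|\le C .$$
3. *The edge $[ab]$ occurs in $\pi_{S,F}$ with probability at most $2p_S(a,b)$. For every $a\in S$, the average of $p_S(a,b)$ over $b\in S$ is $O(\sqrt\varepsilon)$.*

*Proof.* The switching argument below only needs $|S|\ge R/2$, so it also applies after a few stubs are removed from $S$.

Let $P$ be a partial pairing of $S-a-b$ with no loop, multiple edge or edge of $F$. Call a stub of $S$ *blocked* if its vertex is $v(a)$, $v(b)$, or a neighbour of one of these in $F$ or in $P$. There are at most $2(1+9\Delta+\Delta)\le22\Delta$ such vertices, and hence at most $22J$ blocked stubs. If $xy\in P$ has no blocked end, then $P-xy+ax+by$ still satisfies the constraints.

Suppose that a partial pairing of maximum size subject to the constraints left two stubs $a,b$ unpaired. Every unpaired stub would be blocked, as otherwise it could be paired with $a$. Since $|S|>44J$, some pair would have no blocked end. The operation above would then contradict maximality. So $\Omega(S,F)\ne\emptyset$.

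For $\kappa$-Lipschitz $f$ put $Z(S)=\sum_{P\in\Omega(S,F)}e^{f(P)}$, and let $S'=S-a-b$. Each $P\in\Omega(S',F)$ has at least $|S|-44J$ oriented pairs $(x,y)$ with no blocked end. The result of the operation determines $P,x,y$. Hence

$$Z(S)\ge e^{-3\kappa}(|S|-44J)\,Z(S'). \tag{3}$$

At most $|\Omega(S',F)|$ elements of $\Omega(S,F)$ contain $ab$, and similarly for two pairs. So (3) with $f=0$ and $\kappa=0$, used once or twice, gives part 1.

Now let $\kappa=1$. Decomposing according to the partners of $a$ and $b$, and applying (3) to $S'$, gives
$$Z(S)\le e\,Z(S')+e^2\sum_{x\ne y\in S'}Z(S'-x-y)\le C|S|\,Z(S').$$
Thus $Z(S)/(|S|Z(S'))$ lies between two positive absolute constants. Dividing by the same ratio for $f=0$ gives part 2.

The first claim of part 3 follows from part 1. For the second, at most $\Delta/\sqrt\varepsilon$ vertices have more than $\sqrt\varepsilon|S|/\Delta$ stubs in $S$. Together they carry at most $\lceil\varepsilon^{-1/2}\rceil J=O(\sqrt\varepsilon|S|)$ stubs. For every other stub $b$ we have $p_S(a,b)\le\sqrt\varepsilon$. ∎

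Fix $\kappa\in(0,1]$. For random sets of pairs $\Pi,\Pi'$, define
$$D(\Pi,\Pi')=\sup_{f\ \kappa\text{-Lipschitz}}\big|\log\mathbb Ee^{f(\Pi)}-\log\mathbb Ee^{f(\Pi')}\big| .$$
This depends only on the two laws and satisfies the triangle inequality. It is at most $\kappa k$ if there is a coupling with $|\Pi\triangle\Pi'|\le k$. It does not increase when the same fixed pair is added to both arguments. We also use the following mixture property.

**(M)** Suppose that, given a random index $\xi$, the sets $\Pi$ and $\Pi'$ are distributed as $\Pi_\xi$ and $\Pi'_\xi$. Suppose also that all these conditional laws, over all values of $\xi$, are within distance $O(1)$ of each other. Then $D(\Pi,\Pi')=O\big(\mathbb E\,D(\Pi_\xi,\Pi'_\xi)\big)$.

Indeed, after adding a constant to $f$, all the conditional expectations of $e^f$ lie in a fixed compact subinterval of $(0,\infty)$. On that interval the logarithm is bi-Lipschitz.

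**Lemma 5.** *Let $(S,F)$ have level $0$, let $a,b\in S$ be distinct, and put $S'=S-a-b$. Obtain $\hat\pi$ from $\pi_{S,F}$ by deleting $a$ and $b$ and pairing their partners with each other. (If $ab$ is a pair, just delete it.) Then:*

1. $D(\pi_{S,F},\pi_{S',F})\le8\kappa$;
2. $D(\pi_{S,F},\pi_{S,F+[ab]})\le C\kappa$;
3. $D(\hat\pi,\pi_{S',F+[ab]})\le C\kappa\big(\sqrt\varepsilon+p_S(a,b)\big)$.

*Proof.* For $0\le j\le\Delta+1$, let $w_j$ be the maximum of $D(\pi_{S,F},\pi_{S-a-b,F})$ over all instances of level $j$ and all distinct $a,b\in S$. By Lemma 4(2), $w_j\le C$. Trivially, $w_j\le\kappa|U|\le\kappa2^\Delta$.

*Step 1: forbidding an edge.* Let $\ell$ be an edge such that $(S,F+\ell)$ has level $j$. Condition on which pair of $\pi_{S,F}$, if any, realises $\ell$. If none does, the conditional law is that of $\pi_{S,F+\ell}$. If $xy$ does, it is that of $xy+\pi_{S-x-y,F+\ell}$, which is within $\kappa+w_j$ of $\pi_{S,F+\ell}$. By (M),

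$$D(\pi_{S,F},\pi_{S,F+\ell})\le C(\kappa+w_j)\,\mathbb P(\ell\text{ occurs in }\pi_{S,F}). \tag{4}$$

*Step 2: removing two stubs.* Let $(S,F)$ have level $j\le\Delta$. Let $(x,y)$ be the partners of $(a,b)$ in $\pi_{S,F}$. Given $(x,y)$, the law of $\hat\pi$ is that of
$$xy+\pi_{S'-x-y,\;F+[ax]+[by]}$$
if $x\ne b$, and that of $\pi_{S',F+[ab]}$ if $x=b$.

Let $(x',y')$ be a uniformly chosen oriented pair of $\pi_{S',F}$. Given $(x',y')$, the law of $\pi_{S',F}$ is that of
$$x'y'+\pi_{S'-x'-y',\;F+[x'y']} .$$

Each of these conditional laws arises from $\pi_{S,F}$ by removing at most four stubs, forbidding at most two edges, and adding at most one fixed pair. All the instances involved have level $j+1$. By (4) and the definition of $w_{j+1}$, each law is within $O(\kappa+w_{j+1})=O(1)$ of $\pi_{S,F}$.

By Lemma 4(1), the laws of $(x,y)$ and $(x',y')$ are both within $O(\varepsilon)$ of the uniform law on $S^2$ in total variation. Couple them so that they agree with probability $1-O(\varepsilon)$.

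When they agree, the two conditional laws differ only in three forbidden edges. By (4), used three times, and Lemma 4(3), their distance is then at most
$$C(\kappa+w_{j+1})\big(p_S(a,x)+p_S(b,y)+p_S(x,y)\big).$$
The last factor has expectation $O(\sqrt\varepsilon)$, again by Lemma 4(3). So (M) gives

$$D(\hat\pi,\pi_{S',F})\le C\sqrt\varepsilon\,(\kappa+w_{j+1}). \tag{5}$$

*Step 3: contraction.* We have $|\pi_{S,F}\triangle\hat\pi|\le3$. For small $\varepsilon$, (5) therefore yields
$$w_j\le\tfrac72\kappa+\tfrac12w_{j+1}\qquad(0\le j\le\Delta).$$
Hence $w_0\le w_1\le7\kappa+2^{-\Delta}w_{\Delta+1}\le8\kappa$, which is part 1. Part 2 follows from (4) with $j=1$. Part 3 follows from (5) with $j=0$, together with (4) for $(S',F+[ab])$. ∎

Apply the lemma to $\kappa f$, divide by $\kappa$, and let $\kappa\to0$. This gives the same three bounds, without the factor $\kappa$, for differences of expectations of any $1$-Lipschitz $f$.

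For CM we ignore $F$ and let $\Omega(S,F)$ consist of all pairings of $S$. Both lemmas remain true, because a given pair then has probability $1/(|S|-1)$ and $\hat\pi$ is exactly uniform. **From now on all arguments apply to both models.**

## 3. Concentration

Call a partial pairing $P$ *valid* if it has no loops or multiple edges (in SG), or always (in CM). Given $P\subseteq\pi$, the rest of $\pi$ is distributed as $\pi_{S,F}$. Here $S$ is the set of *free*, that is unpaired, stubs, and $F$ is the graph of $P$. We write $\mathbb E[\,\cdot\mid P]$ for this conditioning.

Let $U$ be the set of all stubs, let $\Delta=\max(d_{\max},\lceil\log_2N\rceil)$, and let $J$ be the sum of the $\Delta$ largest degrees. By (U), $\Delta=o(n)$, and hence $J=o(n)$. So for fixed $\delta>0$, condition (2) holds with $R=\delta N$ and $\varepsilon=J/R\to0$. Every valid $P$ with at least $\delta N$ free stubs gives an instance of level $0$. In particular, SG is well defined for large $n$.

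Let $\pi^{ab}$ be obtained from $\pi$ by pairing $a$ with $b$, and pairing their former partners with each other. Suppose that $P$ gives an instance of level $0$, that $P+ab$ is valid, and that $f$ is $1$-Lipschitz. Lemma 5(3) gives

$$I_P(a,b):=\mathbb E[f(\pi)\mid P+ab]-\mathbb E[f(\pi)\mid P]=\mathbb E[f(\pi^{ab})-f(\pi)\mid P]+O\big(\sqrt\varepsilon+p_S(a,b)\big). \tag{6}$$

In particular, $|I_P(a,b)|$ is bounded by an absolute constant.

**Lemma 6.** *There is an absolute constant $C$ with the following property. Fix $\delta>0$ and let $n$ be large. If $P$ is valid with $s\ge\delta N$ free stubs, $f$ is $1$-Lipschitz and $\lambda\in\mathbb R$, then*
$$0\le\log\mathbb E\big[e^{\lambda(f(\pi)-\mathbb E[f(\pi)\mid P])}\mid P\big]\le C\lambda^2s .$$

*Proof.* Reveal partners of free stubs one at a time, and consider the Doob martingale of $f(\pi)$.

First treat the stubs at vertices of degree greater than $\Delta'=\lceil\log_2N\rceil$. By (U) there are $o(n)$ of them. So at least $\delta N/2$ stubs remain free, and (6) bounds the increments.

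All free stubs now lie at vertices of degree at most $\Delta'$, and forbidden edges meeting other vertices can be discarded. Condition (2) holds for this set of stubs with parameters $\Delta'$, $J'=\Delta'^2$ and $R'=N^{1/3}$. So (6) continues to bound the increments until fewer than $N^{1/3}$ stubs are free.

Reveal the rest in a single step, whose increment is at most $N^{1/3}$. The squares of the bounds on the increments sum to $O(s+N^{2/3})=O(s)$. The Azuma–Hoeffding bound gives the upper estimate, and Jensen's inequality gives the lower one. ∎

*Proof of Theorem 3.* Part 1 follows from Lemma 6 with $P=\emptyset$.

For part 2, let $P$ be the set of pairs of CM that are loops or are parallel to another pair. Given this set, the rest of the pairing is a uniform *simple* pairing of the remaining stubs that avoids the edges of $P$.

Suppose $|P|\le N/4$. Starting from SG, remove the stubs of $P$ two at a time, and then forbid its edges one at a time. Lemma 5(1,2), with $R=N/2$, shows that the conditional mean of $f$ differs from $\mathbb E_{\rm SG}f$ by $O(|P|)$. If $|P|>N/4$, the difference is at most $N<4|P|$. Taking expectations completes the proof. ∎

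## 4. Pattern statistics

We prove (1) for a statistic $X=f(\pi)$ of type (a). Constants may now depend on $f$ and on the sequence of degree sequences.

Patterns have prescribed degrees, so any pair lies in boundedly many copies of a given pattern. Hence $f$ is Lipschitz and $\varphi$ is bounded.

### 4.1 Branches

For a partial pairing $P$ and a stub $s$, define the *branch* $B_r(P,s)$ as follows. Start at $v(s)$, list its other stubs in cyclic order after $s$, and follow those that are paired in $P$. Repeat at each vertex reached, stopping at distance $r$.

If a vertex is reached twice, the branch is *improper*. Otherwise its *type* is the resulting rooted plane tree, with the unfollowed stubs recorded. Let $(T^t)_r$ be the corresponding truncation of $T^t$. Several branches are *separated* if they are proper and vertex-disjoint.

For a type $\tau$, let $A_{r,\tau}(P)$ be the number of free stubs $s$ whose branch $B_r(P,s)$ has type $\tau$. A given vertex lies in only $O_{r,\tau}(1)$ branches of type $\tau$, because it is joined to the root by a short path through vertices of bounded degree. In particular, $A_{r,\tau}$ is $O_{r,\tau}(1)$-Lipschitz.

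For $0\le t<1$, call a sequence (or subsequence) of valid partial pairings $P=P^{(n)}$ *$t$-typical* if
$$2|P|/N\to t,\qquad A_{r,\tau}(P)/N\to(1-t)\,\mathbb P\big((T^t)_r=\tau\big)\quad\text{for all }r,\tau .$$
The branch at a uniform free stub then converges in total variation to $(T^t)_r$. By the bounded overlap just noted, the branches at any fixed number of independent uniform free stubs are separated with probability $1-o(1)$. They also avoid any given bounded set of vertices with probability $1-o(1)$.

**Lemma 7.** *Let $P$ be $t$-typical. Let $a,b$ be free stubs whose depth-$r$ branches in $P$ are separated and have fixed types $\tau,\tau'$ of positive limiting probability. Condition on $P\subseteq\pi$. Then the depth-$r$ branches of $\pi$ at $a,b,\pi(a),\pi(b)$ are separated with probability $1-o(1)$. Their joint law converges to that of the truncations of $T_1,T_2,T_3,T_4$, given $(T_1^t)_r=\tau$ and $(T_2^t)_r=\tau'$.*

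*Proof.* Reveal the partners of $a$ and $b$. Then successively reveal the partners of the free stubs at depth less than $r$ in the four growing trees. Whenever a partner is revealed, attach its branch in $P$, cut at the appropriate depth.

By Lemma 4(1), any fixed number of revealed partners is within $o(1)$, in total variation, of independent uniform free stubs of $P$. Their branches are therefore asymptotically independent copies of $(T^t)_r$. With probability $1-o(1)$ they are separated from each other and from the two initial branches.

Repeatedly grafting independent copies of $T^t$ onto the free stubs of $T^t$ produces $T$. Almost surely, finitely many grafts determine the result to depth $r$. The lemma follows. ∎

By (A), the empty pairing is $0$-typical. So Lemma 7 contains the following local limit.

**(L)** For a uniform stub $s$, the depth-$r$ branches of $\pi$ at $s$ and $\pi(s)$ are separated with probability $1-o(1)$, and converge in law to the truncations of $T_1,T_2$.

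### 4.2 The function $u_\varphi$

Let $T_i'$ be a conditionally independent copy of $T_i$ given $T_i^t$. Then
$$u_\varphi(t)=\mathbb E[\varphi^\circ(T_1,T_2)\varphi^\circ(T_1',T_2')].$$
Each possible pair of depth-$r$ truncations of $(T_i,T_i')$ has a probability that is polynomial in $t$. By Scheffé's lemma, $u_\varphi$ is continuous on $[0,1]$ whenever $\varphi$ is bounded and depends only on a finite depth.

Such kernels are dense among symmetric kernels in $L^2$. Also, $\sqrt{u_\varphi(t)}$ is a seminorm in $\varphi$ that is bounded by $\|\varphi\|_2$. So $u_\varphi$ is continuous for every symmetric $\varphi\in L^2$, and $\sigma(\varphi)$ is continuous in $L^2$. Since $u_\varphi(1)=\|\varphi^\circ\|_2^2$, we have $\sigma=0$ if and only if $\varphi^\circ=0$.

### 4.3 The quadratic variation

Order the pairs of $\pi$ uniformly at random. Let $P_i$ be the set of the first $i$ pairs, and let $M_i=\mathbb E[X\mid P_0,\dots,P_i]$.

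Given this history, $\pi$ has its law conditioned on $P_i\subseteq\pi$, and the next pair is $\{a,\pi(a)\}$ for a uniform free stub $a$. So the conditional variance of $M_{i+1}-M_i$ is $V(P_i)$, where
$$V(P)=\mathbb E\big[I_P(a,\pi(a))^2\mid P\big].$$

We claim that

$$V(P)\to u_\varphi(t)\qquad\text{if $P$ is $t$-typical.} \tag{7}$$

By (6) and Lemma 4(1,3), $V(P)$ is within $o(1)$ of the average of $\mathbb E[f(\pi^{ab})-f(\pi)\mid P]^2$ over distinct free stubs $a,b$.

Take $r$ larger than the number of edges of each pattern in $f$. Suppose that the branches $B_1,B_2,B_3,B_4$ of $\pi$ at $a,b,\pi(a),\pi(b)$ are separated. No pattern copy then uses both removed pairs or both added pairs. Therefore
$$f(\pi^{ab})-f(\pi)=\varphi(B_1,B_2)+\varphi(B_3,B_4)-\varphi(B_1,B_3)-\varphi(B_2,B_4).$$
Replace each $B_i$ by $T_i$ and average over $T_3,T_4$. The right-hand side becomes $\varphi^\circ(T_1,T_2)$. Lemma 7 and bounded convergence now give (7).

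**Lemma 8.** *For $\delta,\eta>0$ there is $c>0$ such that, with probability $1-O(e^{-cn})$,*
$$|V(P_i)-u_\varphi(2i/N)|\le\eta\qquad\text{for all }i\le(1-\delta)N/2 .$$

*Proof.* If $2i/N\to t<1$, then any fixed number of distinct pairs of $\pi$ belong to $P_i$ asymptotically independently, each with probability $t$. By (L),

$$\mathbb EA_{r,\tau}(P_i)/N\to(1-t)\,\mathbb P\big((T^t)_r=\tau\big). \tag{8}$$

Given $\pi$, the variable $A_{r,\tau}(P_i)$ is a Lipschitz function of a uniform $i$-subset of $\pi$, so Azuma's inequality applies to it. Its conditional mean is a Lipschitz function of $\pi$. To see this, couple the subsets of two pairings by a bijection that fixes their common pairs. So Theorem 3(1) applies to the conditional mean. Together these give, for every $\eta'>0$ and uniformly in $i$,

$$\mathbb P\big(|A_{r,\tau}(P_i)-\mathbb EA_{r,\tau}(P_i)|>\eta'n\big)=O(e^{-c'n}), \tag{9}$$

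where $c'=c'(r,\tau,\eta')>0$.

Next, there are $\eta'>0$ and a finite family of pairs $(r,\tau)$ with the following property for large $n$. If $P$ is valid, has $i\le(1-\delta)N/2$ pairs, and satisfies
$$|A_{r,\tau}(P)-\mathbb EA_{r,\tau}(P_i)|\le\eta'n$$
for every member of the family, then $|V(P)-u_\varphi(2i/N)|\le\eta$.

Indeed, suppose not. There are only countably many pairs $(r,\tau)$, so a diagonal argument and (8) give a $t$-typical subsequence of counterexamples, for some $t\le1-\delta$. This contradicts (7) and the continuity of $u_\varphi$.

The lemma now follows from (9) and a union bound. ∎

### 4.4 Proof of (1) for type (a)

Let $\lambda=\lambda_n$ and $i_*=\lfloor(1-\delta)N/2\rfloor$. By (6), the increments of $M$ up to time $i_*$ are bounded. Hence
$$G:=\sum_{i<i_*}\log\mathbb E\big[e^{\lambda(M_{i+1}-M_i)}\mid P_0,\dots,P_i\big]=\frac{\lambda^2}2\sum_{i<i_*}V(P_i)+O(n|\lambda|^3).$$
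By construction, $\mathbb E\exp\big(\lambda(M_{i_*}-M_0)-G\big)=1$.

On the event of Lemma 8,
$$G=\frac{N\lambda^2}4\Big(\int_0^{1-\delta}u_\varphi(t)\,dt+O(\eta)+o(1)\Big).$$
Both $G$ and $\lambda(M_{i_*}-M_0)$ are uniformly $o(n)$. So the complement of that event contributes $o(1)$ to the expectation above, and also to $\mathbb Ee^{\lambda(M_{i_*}-M_0)}$, which is at least $1$. It follows that
$$\log\mathbb Ee^{\lambda(M_{i_*}-M_0)}=\frac{N\lambda^2}4\Big(\int_0^{1-\delta}u_\varphi(t)\,dt+O(\eta)+o(1)\Big)+o(1).$$

By Lemma 6, replacing $M_{i_*}$ by $X$ changes the left-hand side by $O(\delta N\lambda^2)$. Divide by $n\lambda^2$, let $n\to\infty$, and then let $\eta,\delta\to0$. This proves (1) for type (a). ∎

## 5. Sums over all clusters

Write $\Lambda_Y(\lambda)=\log\mathbb Ee^{\lambda(Y-\mathbb EY)}\ge0$. Hölder's inequality gives

$$\Lambda_{\sum_kY_k}(\lambda)\le\sum_k\eta_k\Lambda_{Y_k}(\lambda/\eta_k)\qquad\text{if }\eta_k>0,\ \sum_k\eta_k\le1. \tag{10}$$

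For a sequence of random variables $Y=Y^{(n)}$, put
$$Q(Y)=\sup_{(\lambda_n)}\ \limsup_{n\to\infty}\frac{\Lambda_Y(\lambda_n)}{n\lambda_n^2},$$
where the supremum is over the sequences allowed in (1). By (10), $Q(Y+Y')\le2Q(Y)+2Q(Y')$.

Clearly $Q(Y)=0$ if $Y=O(1)$. Also $Q(Y)=0$ if $Y=O(n)$ and $\mathbb P(Y\ne0)\le e^{-cn}$, since then $\Lambda_Y(\lambda_n)=o(1)$.

**Approximation principle.** *Suppose that each $X^L$ satisfies (1) with variance $\sigma_L^2$. If $\sigma_L\to\sigma$ and $Q(X-X^L)\to0$ as $L\to\infty$, then $X$ satisfies (1) with variance $\sigma^2$.*

To see this, apply (10) with weights $1-\eta$ and $\eta$ to $X=X^L+(X-X^L)$ and to $X^L=X+(X^L-X)$. All limit points of $\Lambda_X(\lambda_n)/(n\lambda_n^2)$ then lie between
$$\frac{(1-\eta)\sigma_L^2}2-\frac{Q(X-X^L)}\eta\qquad\text{and}\qquad\frac{\sigma_L^2}{2(1-\eta)}+\frac{Q(X-X^L)}\eta .$$
Let $L\to\infty$ and then $\eta\to0$.

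**Lemma 9.** *Let $\mathcal A$ be a class of clusters, each with at most $K\le N/4$ edges. Let $Y=\sum_{H\in\mathcal A}\psi(H)$, summed over clusters of $\pi$, where $|\psi|\le1$. For large $n$, uniformly in these data and in $|\lambda|\le1$,*
$$\Lambda_Y(\lambda)\le5\lambda^2e^{9|\lambda|K}\ \mathbb E\sum_{H\in\mathcal A}\|H\| .$$

*Proof.* Extend $Y$ to partial pairings by counting only components with no free stub. Adding a pair completes at most one such component and destroys none. So $Y$ is $1$-Lipschitz.

Let $\alpha$ range over the valid partial pairings that form a cluster in $\mathcal A$. Then
$$\Lambda_Y'(\lambda)=\sum_\alpha\psi(\alpha)\,\mathbb P(\alpha\subseteq\pi)\Big(\frac{\mathbb E[e^{\lambda Y}\mid\alpha]}{\mathbb Ee^{\lambda Y}}-1\Big).$$

Given $\alpha$, the rest of $\pi$ is distributed as $\pi_{S,\emptyset}$, where $S$ is the set of remaining stubs. This is because the vertices of $\alpha$ have no stubs left. Apply Lemma 5(1) a total of $\|\alpha\|$ times, with $R=N/2$ and $\kappa=|\lambda|$. The logarithm of the ratio above then has absolute value at most $|\lambda|(1+8\|\alpha\|)\le9|\lambda|\,\|\alpha\|$. Hence
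$$|\Lambda_Y'(\lambda)|\le9|\lambda|e^{9|\lambda|K}\,\mathbb E\sum_{H\in\mathcal A}\|H\| .$$
Integrating from $0$ gives the result. ∎

In the supercritical case we use the following published theorem. Let $g$ be the generating function of $\mu$, and let $\zeta=\mathbb P(T\text{ is finite})<1$.

**Theorem** (Bollobás–Riordan [BoR, Theorem 2]). *Assume (A) and let $\mu$ be supercritical. For every $\eta>0$ there is $c>0$ such that, in both models and for large $n$, the following holds with probability at least $1-e^{-cn}$. The number of vertices of $H_{\max}$ is within $\eta n$ of $(1-g(\zeta))n$, and every other cluster has fewer than $\eta n$ vertices.*

**Lemma 10.** *If $\mu$ is supercritical, there are $\delta,\theta,c>0$ such that the following hold for large $n$.*

1. *With probability at least $1-e^{-cn}$, the cluster $H_{\max}$ has more than $\delta n$ edges and no other cluster does.*
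2. *For $k\le\delta n$, the expected number of clusters with $k$ edges is at most $ne^{-ck}$.*
3. *Let $W_K$ be the total number of edges in clusters with $K<\|H\|\le\delta n$. Then $\log\mathbb Ee^{\theta W_K}=O(ne^{-cK})$, uniformly in $K\ge1$.*

*Proof.* Part 1 holds for every sufficiently small $\delta$, by the Bollobás–Riordan theorem and (U).

Since $\nu$ has mean greater than $1$, we can choose $\beta>0$ with $\sum_j\nu(j)e^{-\beta(j-1)}<1$.

Let $P$ be a valid union of complete clusters with at most $2\delta n$ edges in total. Let $v$ be a vertex outside $P$, and let $k\le\delta n$. Given $P$, explore the cluster of $v$ one pair at a time. Stop when it is complete, or when the visited vertices have total degree greater than $2k$.

Let $\xi$ be the change, in one step, of the number of free stubs at visited vertices. It equals $j-2$ if a new vertex of degree $j$ is found, and $-2$ if no new vertex is found. Before stopping, at most $6\delta n$ stubs lie in $P$ or at visited vertices. By Lemma 4(1) and (A),
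$$\mathbb E[e^{-\beta\xi}\mid\text{past}]\le\sum_j\nu(j)e^{-\beta(j-1)}+O(\delta)+o(1)\le e^{-\gamma}$$
for some $\gamma>0$, provided that $\delta$ is small.

If the cluster has exactly $k$ edges, the exploration runs for $k$ steps and its increments sum to $-d_v<0$. Therefore

$$\mathbb P(\text{the cluster of $v$ has $k$ edges}\mid P)\le e^{-\gamma k}. \tag{11}$$

Taking $P=\emptyset$ gives part 2.

Some subfamily of the clusters counted by $W_K$ has between $\min(W_K,\delta n)$ and $2\delta n$ edges in total. Sum over all subfamilies with at most $2\delta n$ edges, specifying one vertex in each cluster, and apply (11) successively. This gives
$$\mathbb Ee^{(\gamma/2)\min(W_K,\delta n)}\le\sum_{r\ge0}\frac1{r!}\Big(n\sum_{k>K}e^{-\gamma k/2}\Big)^r=\exp\big(O(ne^{-\gamma K/2})\big).$$
Since $W_K\le N/2=O(n)$, we have $W_K=O(\min(W_K,\delta n))$. Part 3 follows. ∎

### Proof of Theorem 1 for types (b) and (c)

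Let $X^L$ be the sum of $\psi(H)$ over tree clusters with at most $L$ edges. It is of type (a), and its kernel converges to $\varphi$ in $L^2$. By §4.2, $\sigma_L\to\sigma$.

Let $Y^L$ be the corresponding sum over non-tree clusters with at most $L$ edges. By (L), these clusters contain $o(n)$ edges in expectation. So $Q(Y^L)=0$ by Lemma 9.

It remains to show that $Z^L=X-X^L-Y^L$ satisfies $Q(Z^L)\to0$. Fix a sequence $\lambda_n$ as in (1), and note that $1/|\lambda_n|=O(\sqrt n)$.

**Type (c).** Normalise so that $|\psi(H)|\le\|H\|$. Put $\lambda=3\lambda_n$ and $K=|\lambda|^{-1/4}$. Let $Y_k$ be the sum of $\psi(H)$ over clusters with exactly $k$ edges. Write $Z^L=Z_1+Z_2+Z_3$, where
$$Z_1=\sum_{L<k\le K}Y_k,\qquad Z_2=\sum_{K<k\le\delta n}Y_k .$$

For $Z_1$, use (10) with weights $k^{-2}$, and apply Lemma 9 to $Y_k/k$ at the parameter $k^3\lambda$. Since $k^4|\lambda|\le1$, Lemma 10(2) gives
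$$\Lambda_{Z_1}(\lambda)\le5e^9\,n\lambda^2\sum_{k>L}k^5e^{-ck}.$$

Next, $|Z_2|\le W_K$. By Jensen's inequality and Lemma 10(3),
$$\Lambda_{Z_2}(\lambda)\le2\log\mathbb Ee^{\theta W_K}=O\big(ne^{-c|\lambda|^{-1/4}}\big)=o(n\lambda^2).$$

Finally, $Z_3=O(n)$, and $Z_3=0$ on the event in Lemma 10(1). So $\Lambda_{Z_3}(\lambda)=o(1)$.

By (10) with three equal weights,
$$Q(Z^L)=O\Big(\sum_{k>L}k^5e^{-ck}\Big)\to0 .$$

**Type (b).** If $\mu$ is supercritical, then $X$ differs from a statistic of type (c) by the bounded term $\psi(H_{\max})$, and we are done. Otherwise $T$ is almost surely finite, because $\mu(2)<1$.

Normalise so that $|\psi|\le1$. Fix $B>0$, and put $\lambda=2\lambda_n$ and $K=B/|\lambda|$. Write $Z^L=Z_1+Z_2$, where $Z_1$ sums over clusters with $L<\|H\|\le K$ and $Z_2$ sums over larger clusters. By Lemma 9 and (L),
$$\Lambda_{Z_1}(\lambda)\le\tfrac52e^{9B}N\lambda^2\big(\mathbb P(\|T_1\bowtie T_2\|>L)+o(1)\big).$$

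There are at most $N/(2K)$ clusters with more than $K$ edges. Hence $\Lambda_{Z_2}(\lambda)\le N\lambda^2/B$.

By (10), $\limsup_{L\to\infty}Q(Z^L)=O(1/B)$. As $B$ is arbitrary, $Q(Z^L)\to0$.

The approximation principle now gives (1) for types (b) and (c). A linear combination of statistics is approximated by the same combination of the type (a) approximants. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

The variable $N\rho_n(\mathbf d)$ is a fixed multiple of the number of clusters isomorphic to the unrooted plane tree underlying $\mathbf d$. So it is of type (a), and the limit of $\mathbb E\rho_n(\mathbf d)$ is given by (L).

The number of clusters is of type (b). The numbers of vertices and edges outside $H_{\max}$ are of type (c).

The variable $N(1-\rho_n(\varnothing))$ equals the type (c) statistic with $\psi(H)=2\|H\|\mathbf 1\{H\text{ is a tree}\}$, unless $H_{\max}$ is a tree. It suffices to show that this event is exponentially unlikely.

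Fix $\eta>0$ and take $L$ large. Outside an exponentially unlikely event, the following hold.

* Clusters with at most $L$ edges contain at most $(m\zeta^2/2+\eta)n$ edges, by (L) and Theorem 3(1).
* The remaining clusters other than $H_{\max}$ contain at most $\eta n$ edges, by Lemma 10(1,3).
* $H_{\max}$ has at most $(1-g(\zeta)+\eta)n$ vertices.

Moreover,
$$\frac m2(1-\zeta^2)-(1-g(\zeta))=\int_\zeta^1\big(my-g'(y)\big)\,dy>0 .$$
So for small $\eta$, the cluster $H_{\max}$ has more edges than vertices, and is not a tree.

It remains to check positivity of $\sigma$. In parts 1 and 3, under the stated conditions, $\varphi$ is not almost surely zero. However, it vanishes whenever $T_2$ lies in a certain set of positive probability: the sufficiently large trees in part 1, and the infinite trees in part 3.

If $\varphi^\circ=0$, then $\varphi=h(T_1)+h(T_2)$ almost surely for some function $h$. The vanishing property forces $h$ to be almost surely constant, and then $\varphi=0$ almost surely. This is a contradiction, so $\sigma>0$. ∎
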